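\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\NG}{N_0(F)\backslash G(F)}
\newcommand{\lto}{\longrightarrow}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newenvironment{psmatrix}
  {\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\begin{document}

\title[A local construction of the Fourier transform]
{A local construction of the Fourier transform for triples of quadratic spaces}
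\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given three even dimensional quadratic spaces over a number field, let $Y$ be the locus in their product where the three forms take a common value. Getz and Hsu showed that the Fourier transform on a Braverman-Kazhdan space for $\Sp_6$ descends to the Schwartz space of $Y$. Their proof is global and passes through a summation formula with boundary terms. We give a short local proof, by writing the $L^2$ inner product on $Y$ as an integral of matrix coefficients over $\SL_2^3$. The same identity shows that the Fourier transform on $Y$ is an isometry, at every place and in all even dimensions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Fix a number field $F$ and three nondegenerate quadratic spaces $(V_i,\Q_i)$ over $F$, of positive even dimensions $d_i$. Inside $V:=V_1\oplus V_2\oplus V_3$ consider the subscheme
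$$
Y:=\{(\xi_1,\xi_2,\xi_3)\in V:\Q_1(\xi_1)=\Q_2(\xi_2)=\Q_3(\xi_3)\}
$$
and its smooth locus $Y^{\sm}$. Conjectures of Braverman and Kazhdan \cite{BK00}, in the generality proposed by Sakellaridis \cite{Sak12}, predict that such a spherical variety has a Schwartz space, a Fourier transform and a Poisson summation formula. Getz and Liu \cite{GL19} derived a summation formula for $Y$ from the one for $X$, the affine closure of $X^\circ:=[P,P]\backslash\Sp_6$, where $P$ is the Siegel parabolic.

The two spaces are linked by an integral operator. The group $G:=\SL_2^3<\Sp_6$ has an open orbit on $X^\circ$, with base point $\gamma_b$ and stabilizer $N_0$. A nontrivial character $\psi$ of $F\backslash\A_F$ determines a Weil representation $\rho$ of $G(\A_F)$ on $\Sch(V(\A_F))$. For a pure tensor $\varphi\otimes\Phi\in\Sch(X(\A_F)\times V(\A_F))$ one sets
\begin{equation}\label{I:global}
I(\varphi\otimes\Phi)(y):=\int_{N_0(\A_F)\backslash G(\A_F)}\varphi(\gamma_bg)\rho(g)\Phi(y)\,dg,\qquad y\in Y^{\sm}(\A_F),
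\end{equation}
and one extends $I$ by linearity and by continuity at the Archimedean places. Its image is the \textbf{Schwartz space} $\Sch(Y(\A_F))$. The Fourier transform $\F_X$ of $X$ acts on $\Sch(X(\A_F)\times V(\A_F))$ through the first factor. Our purpose is to give a new proof of the main theorem of Getz and Hsu \cite[Theorem 1.1]{GH}:

\begin{thm}\label{thm:global}
Exactly one linear map $\F_Y:\Sch(Y(\A_F))\to\Sch(Y(\A_F))$ satisfies $\F_Y\circ I=I\circ\F_X$, and this map is an isomorphism.
\end{thm}

\noindent (In \cite{GH} the set $Y^{\sm}(\A_F)$ is assumed nonempty; otherwise the Schwartz space is zero.) We also prove the local version \cite[Theorem 12.1]{GH}, including its continuity assertion, in Theorem \ref{thm:local}.

What has to be shown is that $\F_X$ preserves $\ker I$. The only earlier proof we know is that of \cite{GH}. It first establishes a summation formula with boundary terms, which requires estimates for all five $G$-orbits in $X^\circ$. It then globalizes the local data, constructs auxiliary test functions to isolate one term of the formula, and concludes with an approximation theorem of Colliot-Th\'el\`ene and Sansuc. We need none of these steps. In particular we neither use nor reprove the summation formula, which has its own interest.

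\subsection{The inner product formula}
Let $F$ now be a local field of characteristic zero, and define $I$ by the local analogue of \eqref{I:global}. The group $G(F)$ acts unitarily on $L^2(X^\circ(F)\times V(F))$, by right translation in the first variable and by $\rho$ in the second. Call this representation $\pi$. Measures are normalized in \S\ref{sec:orbits}.

\begin{thm}\label{thm:inner}
For $f,f'\in\Sch(X(F)\times V(F))$ one has
\begin{equation}\label{inner}
\int_{Y^{\sm}(F)}I(f)(y)\overline{I(f')(y)}\,dy=\int_{G(F)}\langle\pi(g)f,f'\rangle\,dg,
\end{equation}
and both integrals converge absolutely.
\end{thm}

The operator $\F_X$ is an isometry commuting with $\pi$, so it preserves the right hand side. Hence $I(f)$ and $I(\F_X(f))$ have the same $L^2$ norm, and one vanishes exactly when the other does. Formula \eqref{inner} is proved by unfolding along the open orbit. Its convergence comes from Young's inequality for a convolution of three functions, by an argument that is the same for every local field.

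We obtain at the same time that $\F_Y$ is an isometry. Getz, Hsu and Leslie \cite{GHL} proved this when $F$ is non-Archimedean and every $d_i>2$, starting from the existence theorem of \cite{GH} and an explicit formula for $\F_Y$. The remaining cases appear to be new.

Building an inner product by integrating matrix coefficients of the Weil representation is an idea of J.-S.~Li \cite{Li}; see \cite{Sak16} for its relation to Plancherel formulae. Unfolding is treated as an isometry of $L^2$ spaces by Sakellaridis and Venkatesh \cite{SV}, and Gan and Gomez \cite{GG} use the Weil representation to decompose the $L^2$ spaces of quadrics. For the cone of a single split form, Hsu \cite{Hsu} settles a related descent problem by comparing two Schwartz spaces. The contribution here is the identity \eqref{inner}, with its proof of convergence, and its use to describe $\ker I$.

\subsection{Outline}
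In \S\ref{sec:schwartz} and \S\ref{sec:orbits} we recall what we need about $X$, its open orbit and the Weil representation. Three estimates are proved in \S\ref{sec:bounds}. We deduce Theorem \ref{thm:inner} in \S\ref{sec:L2} and Theorem \ref{thm:global} in \S\ref{sec:FT}. The proofs of these theorems take only definitions from \cite{GH}.

\section{Schwartz spaces}\label{sec:schwartz}

Until the proof of Theorem \ref{thm:global}, $F$ is a local field of characteristic zero with normalized absolute value $|\cdot|$, and $\psi$ is a nontrivial character of $F$. For a vector or matrix, $|\cdot|$ denotes the largest absolute value of an entry. When $F$ is non-Archimedean we agree to call every seminorm on a Schwartz space continuous.

Taking the wedge product of the last three rows identifies $X^\circ$ with a closed cone in $\wedge^3\mathbb{G}_a^6$ minus its vertex. This defines $|x|$ and $\lambda x$ for $x\in X^\circ(F)$ and $\lambda\in F^\times$. The set $X^1:=\{x:|x|=1\}$ is compact and $X^\circ(F)=F^\times X^1$. An $\Sp_6(F)$-invariant measure $dx$ on $X^\circ(F)$ satisfies $d(\lambda x)=|\lambda|^4dx$. Therefore
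\begin{equation}\label{E}
E(x):=\min(|x|^{-5/3},|x|^{-7/3})
\end{equation}
is square integrable.

The space $\Sch(X(F))\subset C^\infty(X^\circ(F))$ is defined in \cite[\S\S 3--4]{GL21} and \cite[\S 5]{GHL} by conditions on the Mellin transforms
$$
\varphi_{\chi_s}(x):=\int_{F^\times}\chi(\lambda)|\lambda|^{s+2}\varphi(\lambda x)\,d^\times\lambda.
$$
Here $\chi$ runs over representatives for the unitary characters of $F^\times$ modulo the characters $|\cdot|^{it}$. We use the following part of the definition. The integral converges absolutely for $\mathrm{Re}(s)$ large, and its quotient by $L(s+2,\chi)L(2s+2,\chi^2)$ is entire. In particular $\varphi_{\chi_s}(x)$ is holomorphic for $\mathrm{Re}(s)>-1$. If $F$ is non-Archimedean, with ring of integers $\OO$, then $\varphi$ is $\Sp_6(\OO)$-finite. If $F$ is Archimedean, then $\Sch(X(F))$ is a Fr\'echet space whose defining seminorms include
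\begin{equation}\label{seminorms}
\sum_\chi\ \sup_{x\in X^1}\ \sup_{A\le\mathrm{Re}(s)\le B}|s^j\varphi_{\chi_s}(x)|,\qquad -1<A<B,\quad j\in\mathbb{Z}_{\ge0}.
\end{equation}

The Fourier transform $\F_X$ acts on Mellin transforms by a normalized intertwining operator. We quote its basic properties. The $L^2$ statement is due to Braverman and Kazhdan \cite{BK02}; for the Schwartz space used here see \cite[Theorem 4.4]{GL21} and \cite[\S 5.3]{GHL}.

\begin{thm}\label{thm:BK}
The map $\F_X$ is a linear automorphism of $\Sch(X(F))$, and a homeomorphism if $F$ is Archimedean. It commutes with right translation by $\Sp_6(F)$ and preserves the inner product of $L^2(X^\circ(F),dx)$. \qed
\end{thm}

By definition $\Sch(X(F)\times V(F))$ is the tensor product of $\Sch(X(F))$ and the usual Schwartz space $\Sch(V(F))$. It is the algebraic tensor product if $F$ is non-Archimedean and the completed projective one if $F$ is Archimedean. Its automorphism $\F_X\otimes\mathrm{Id}$ is again written $\F_X$. We view a pure tensor $\varphi\otimes\Phi$ as the vector-valued function $x\mapsto\varphi(x)\Phi$.

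\begin{lem}\label{lem:growth}
Each $f\in\Sch(X(F)\times V(F))$ defines a continuous function $X^\circ(F)\to\Sch(V(F))$. Given $e\ge0$ and a continuous seminorm $\nu$ on $\Sch(V(F))$, there is a continuous seminorm $p$ on $\Sch(X(F)\times V(F))$ such that
$$
|x|^e\,\nu(f(x))\le p(f)E(x)\qquad\text{for all }f\text{ and }x.
$$
\end{lem}

\noindent This is the usual contour shift; compare \cite[Lemmas 5.1 and 5.7]{GL21} and \cite[Lemma 3.5]{GH}.

\begin{proof}
Let $\varphi\in\Sch(X(F))$ and $x\in X^1$. For $\sigma$ large, Mellin inversion gives
$$
|\lambda|^2\varphi(\lambda x)=c_F\sum_\chi\int_{\mathrm{Re}(s)=\sigma}\varphi_{\chi_s}(x)\chi(\lambda)^{-1}|\lambda|^{-s}\,ds
$$
with a constant $c_F$. In the non-Archimedean case the integral is over one period. Moreover, by $\Sp_6(\OO)$-finiteness, only finitely many $\chi$ contribute and only finitely many functions of $s$ occur as $x$ varies. In the Archimedean case the sum and the integral are controlled by \eqref{seminorms} with $j=0,2$. In both cases we may move the contour to any $\sigma>-1$ and then take absolute values. We find that $\sup_{x\in X^\circ(F)}|x|^r|\varphi(x)|$ is a continuous seminorm on $\Sch(X(F))$ for each $r=\sigma+2>1$.

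On pure tensors the seminorm $\sup_x|x|^r\nu(f(x))$ is thus a product of continuous seminorms. Hence it is continuous for the projective topology, and the bound and the continuity of $f$ pass to the completion. Now take $r=e+\frac53$ and $r=e+\frac73$.
\end{proof}

\section{Groups and orbits}\label{sec:orbits}

Let $e_1,e_2,e_3,e_1',e_2',e_3'$ be the standard basis of the space of row vectors $F^6$. The $i$th factor of $G=\SL_2^3$ acts on the span of $e_i,e_i'$. For $t\in F^3$ and $a\in(F^\times)^3$ put
$$
n(t):=\left(\begin{psmatrix}1&t_i\\&1\end{psmatrix}\right)_{i=1}^3,\qquad
m(a):=\left(\begin{psmatrix}a_i&\\&a_i^{-1}\end{psmatrix}\right)_{i=1}^3.
$$
Let $K<G(F)$ be the standard maximal compact subgroup. Using the Iwasawa decomposition, define a weight on $G(F)$ by
\begin{equation}\label{W}
W(n(t)m(a)k):=|a_1a_2a_3|^{2/3}\qquad(k\in K).
\end{equation}

The base point is
$$
\gamma_b:=(e_1+e_2+e_3)\wedge(e_1'\wedge e_2'+e_2'\wedge e_3'+e_3'\wedge e_1'),
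$$
and its stabilizer is $N_0(F)=\{n(t):t_1+t_2+t_3=0\}$. By \cite[Lemmas 2.1--2.3]{GL19}, the orbit $\gamma_bG(F)$ is open in $X^\circ(F)$, and its complement consists of four orbits of smaller dimension. The complement therefore has measure zero.

Write $\tau:=t_1+t_2+t_3$. The element $n(t)$ adds $\tau\,e_1'\wedge e_2'\wedge e_3'$ to $\gamma_b$. So, up to sign and apart from zeros, the coordinates of $\gamma_bn(t)m(a)$ are $\tau/(a_1a_2a_3)$ and the $a_ia_j/(a_1a_2a_3)$ with $1\le i,j\le3$. As in \cite[\S 7]{GL19} we obtain
\begin{equation}\label{norm}
|\gamma_bn(t)m(a)k|\asymp\frac{\max(|\tau|,|a|^2)}{|a_1a_2a_3|},\qquad |a|=\max_i|a_i|,
\end{equation}
with equality if $F$ is non-Archimedean.

Give $F$ the self-dual measure for $\psi$, and give $N_0(F)$ the measure $dt_1dt_2$. Fix a Haar measure on $G(F)$. The quotient measure on $\NG$ is
\begin{equation}\label{haar}
dg=|a_1a_2a_3|^{-2}\,d\tau\,d^\times a\,dk
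\end{equation}
for a suitable Haar measure $dk$. We scale $dx$ so that it restricts to this measure on the open orbit.

Fix a Haar measure $d\xi$ on $V(F)$, and let $\langle\,,\rangle_V$ be the resulting inner product. The Weil representation $\rho$ of $G(F)$ on $\Sch(V(F))$ preserves it, and
\begin{equation}\label{weil}
\begin{split}
\rho(n(t))\Phi(\xi)&=\psi\Big(\sum_it_i\Q_i(\xi_i)\Big)\Phi(\xi),\\
\rho(m(a))\Phi(\xi)&=\chi_{\Q}(a)\Big(\prod_i|a_i|^{d_i/2}\Big)\Phi(a\xi),
\end{split}
\end{equation}
where $a\xi:=(a_i\xi_i)_i$ and $\chi_{\Q}$ is a quadratic character \cite[\S 3.1]{GL19}. Since $\rho$ is smooth and $K$ is compact, $\sup_{k\in K}\nu(\rho(k)\Phi)$ is a continuous seminorm whenever $\nu$ is one.

Finally let
$$
D:=(\Q_1-\Q_3,\Q_2-\Q_3):V(F)\lto F^2.
$$
This map is a submersion on the open set $V'$ where at most one $\xi_i$ vanishes. One has $Y(F)=D^{-1}(0)$ and $Y^{\sm}(F)=Y(F)\cap V'$. Dividing $d\xi$ by the measure on $F^2$ gives a measure on each fiber of $D|_{V'}$. Let $dy$ be the one on $Y^{\sm}(F)$. It gives positive mass to every nonempty open set.

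\section{Bounds on integrals}\label{sec:bounds}

The first two lemmas show that the weight $W$ is large enough to control the Weil representation and small enough to be integrable against $E$.

\begin{lem}\label{lem:young}
There is a continuous seminorm $\nu$ on $\Sch(V(F))$ such that
$$
\int_{N_0(F)}|\langle\rho(ng)\Phi,\rho(h)\Phi'\rangle_V|\,dn\le\nu(\Phi)\nu(\Phi')W(g)W(h)
$$
for all $g,h\in G(F)$ and $\Phi,\Phi'\in\Sch(V(F))$.
\end{lem}

\begin{proof}
Let $\nu_0(\Phi):=\sup_{k\in K}(\norm{\rho(k)\Phi}_1+\norm{\rho(k)\Phi}_\infty)$, a $K$-invariant seminorm. For $g=(g_1,g_2,g_3)\in G(F)$ we have
\begin{equation}\label{decay}
|\langle\rho(g)\Phi,\Phi'\rangle_V|\ll\nu_0(\Phi)\nu_0(\Phi')\prod_i\max(1,|g_i|)^{-1}.
\end{equation}
Indeed, the Cartan decomposition reduces this to the case $g=m(a)$ with all $|a_i|\le1$. In that case \eqref{weil} bounds the left hand side by $\norm{\Phi}_\infty\norm{\Phi'}_1\prod_i|a_i|^{d_i/2}$, and $d_i\ge2$.

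We take $\nu$ to be a multiple of $\nu_0$, so we may assume that $g=n(u)m(a)$ and $h=n(u')m(b)$. The $i$th component of $h^{-1}n(t)g$ has upper right entry $(t_i+u_i-u_i')/(a_ib_i)$. Put
$$
\beta_i(z):=\max\Big(1,\Big|\frac{z+u_i-u_i'}{a_ib_i}\Big|\Big)^{-1}\qquad(z\in F).
$$
Since $\max(1,|z|)^{-3/2}$ is integrable, $\norm{\beta_i}_{3/2}\ll|a_ib_i|^{2/3}$. By \eqref{decay}, the integral in the lemma is at most a constant multiple of $\nu_0(\Phi)\nu_0(\Phi')$ times
$$
\int_{F^2}\beta_1(t_1)\beta_2(t_2)\beta_3(-t_1-t_2)\,dt_1dt_2
\le\norm{\beta_1*\beta_2}_3\norm{\beta_3}_{3/2}
\le\prod_i\norm{\beta_i}_{3/2}.
$$
Here we used the inequalities of H\"older and Young. The last product is $\ll W(g)W(h)$.
\end{proof}

\begin{lem}\label{lem:weight}
The function $E(\gamma_bg)W(g)$ is integrable on $\NG$.
\end{lem}

\noindent A similar computation occurs in the proof of \cite[Proposition 11.1]{GH}.

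\begin{proof}
We use the coordinates \eqref{haar}. For $r>1$, \eqref{norm} gives
$$
\int_F|\gamma_bg|^{-r}\,W(g)\frac{d\tau}{|a_1a_2a_3|^2}
\ll|a_1a_2a_3|^{r-4/3}|a|^{2-2r}
=|a|^{r-2}\prod_i\Big(\frac{|a_i|}{|a|}\Big)^{r-4/3}.
$$
Take $r=\frac73$ where $|a|\le1$ and $r=\frac53$ where $|a|>1$. By symmetry it is enough to integrate over the region $|a|=|a_1|$. Since $r>\frac43$, the integrals over $a_2$ and $a_3$ contribute a constant. What remains is $\int_{F^\times}\min(|a_1|,|a_1|^{-1})^{1/3}d^\times a_1$, which is finite.
\end{proof}

For $f\in\Sch(X(F)\times V(F))$ and $g\in G(F)$ we abbreviate
\begin{equation}\label{fg}
f_g:=\rho(g)\big(f(\gamma_bg)\big)\in\Sch(V(F)).
\end{equation}
Then $f_{ng}=\rho(n)f_g$ for $n\in N_0(F)$, so $f_{ng}$ and $f_g$ agree on $Y(F)$. The local operator $I$ is
\begin{equation}\label{I:local}
I(f)(y):=\int_{\NG}f_g(y)\,dg,\qquad y\in Y^{\sm}(F),
\end{equation}
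and $\Sch(Y(F))$ is its image, with the quotient topology when $F$ is Archimedean. It is shown in \cite{GH} that $I(f)$ is smooth. We need only continuity, which is quicker to prove.

\begin{lem}\label{lem:cont}
For each $y\in Y^{\sm}(F)$, the integral $\int_{\NG}|f_g(y)|\,dg$ is bounded by a continuous seminorm of $f$. The function $I(f)$ is continuous on $Y^{\sm}(F)$.
\end{lem}

\begin{proof}
After permuting the indices, any point of $Y^{\sm}(F)$ has a neighborhood $U$ on which $|y_2|$ and $|y_3|$ are bounded away from zero. Let $y\in U$ and $g=n(t)m(a)k$, and put $c_i:=\frac{d_i}2-\frac23>0$. By \eqref{norm} we have $|a_1|\ll|\gamma_bg|\,|a_2a_3|$. Hence, for $\Phi\in\Sch(V(F))$,
\begin{align*}
|\rho(g)\Phi(y)|&=W(g)\,|a_1|^{c_1}|a_2|^{c_2}|a_3|^{c_3}\,|\rho(k)\Phi(ay)|\\
&\ll_UW(g)\,|\gamma_bg|^{c_1}\,|a_2y_2|^{c_1+c_2}|a_3y_3|^{c_1+c_3}\,|\rho(k)\Phi(ay)|\\
&\le W(g)\,|\gamma_bg|^{c_1}\,\nu'(\Phi)
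\end{align*}
for a continuous seminorm $\nu'$. Taking $\Phi=f(\gamma_bg)$ and applying Lemma \ref{lem:growth}, we get $|f_g(y)|\le p(f)E(\gamma_bg)W(g)$ for all $y\in U$, with $p$ a continuous seminorm. Both assertions follow from Lemma \ref{lem:weight} and dominated convergence.
\end{proof}

\section{The $L^2$-theory}\label{sec:L2}

Integration over $N_0(F)$ turns the inner product on $V$ into the inner product on $Y$. Identities of this kind go back to Weil \cite[Chapter I]{Weil}. The point to check is that the singular locus carries no mass.

\begin{lem}\label{lem:fiber}
Let $\Phi,\Phi'\in\Sch(V(F))$. Their restrictions to $Y^{\sm}(F)$ are square integrable, and
\begin{equation}\label{fiber}
\int_{N_0(F)}\langle\rho(n)\Phi,\Phi'\rangle_V\,dn=\int_{Y^{\sm}(F)}\Phi(y)\overline{\Phi'(y)}\,dy.
\end{equation}
\end{lem}

\begin{proof}
Assume first that $\Phi,\Phi'\in C_c^\infty(V(F))$, and put $\Psi:=\Phi\overline{\Phi'}$. Every $\Psi\in C_c^\infty(V(F))$ has this form. By \eqref{weil}, the left hand side of \eqref{fiber} is
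$$
\mu(\Psi):=\int_{F^2}\Big(\int_{V(F)}\psi(t\cdot D(\xi))\Psi(\xi)\,d\xi\Big)dt.
$$
The inner integral is the Fourier transform of the finite measure $D_*(\Psi\,d\xi)$, and it is integrable by Lemma \ref{lem:young}. By Fourier inversion this measure has a continuous density, whose value at $0$ is $\mu(\Psi)$. Thus $\mu$ is a positive functional, that is, a Radon measure on $V(F)$, and it is supported on $D^{-1}(0)=Y(F)$. If $\Psi$ is supported in $V'$, the density is the integral of $\Psi$ along the fibers of $D$. So $\mu$ agrees with $dy$ on $V'$.

Apply Lemma \ref{lem:young} with $g=h=m(\lambda,1,1)$ for $\lambda\in F^\times$. By \eqref{weil} we obtain
$$
|\lambda|^{d_1}\int_{\{\xi_1=0\}}|\Phi|^2\,d\mu\le\mu(|\rho(g)\Phi|^2)\le\nu(\Phi)^2|\lambda|^{4/3}.
$$
Since $d_1>\frac43$, letting $|\lambda|\to\infty$ shows that $\{\xi_1=0\}$ is $\mu$-null. The same holds for the other indices. Hence $\mu$ has no mass outside $V'$, and \eqref{fiber} holds on $C_c^\infty(V(F))$.

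It remains to treat general Schwartz functions when $F$ is Archimedean. By Lemma \ref{lem:young} and the case just proved, $\int|\Phi(y)|^2dy\le\nu(\Phi)^2$ on the dense subspace $C_c^\infty(V(F))$. Fatou's lemma extends this bound to $\Sch(V(F))$. So both sides of \eqref{fiber} are continuous in $(\Phi,\Phi')$, and they agree by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
We have $(\pi(g)f)(x)=\rho(g)(f(xg))$. The open orbit has full measure and $\rho$ is unitary, so
\begin{align*}
\langle\pi(g)f,f'\rangle&=\int_{\NG}\langle\rho(g)(f(\gamma_bhg)),f'(\gamma_bh)\rangle_V\,dh\\
&=\int_{\NG}\langle f_{hg},f'_h\rangle_V\,dh.
\end{align*}
Integrate over $g$, replace $g$ by $h^{-1}g$, and apply Lemma \ref{lem:fiber}:
\begin{align}
\int_{G(F)}\langle\pi(g)f,f'\rangle\,dg
&=\int_{\NG}\int_{G(F)}\langle f_g,f'_h\rangle_V\,dg\,dh\nonumber\\
&=\int_{(\NG)^2}\int_{N_0(F)}\langle\rho(n)f_g,f'_h\rangle_V\,dn\,dg\,dh\label{triple1}\\
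&=\int_{(\NG)^2}\int_{Y^{\sm}(F)}f_g(y)\overline{f'_h(y)}\,dy\,dg\,dh\label{triple2}\\
&=\int_{Y^{\sm}(F)}I(f)(y)\overline{I(f')(y)}\,dy.\nonumber
\end{align}
By the Fubini-Tonelli theorem, it suffices to check that the triple integrals \eqref{triple1} and \eqref{triple2} converge absolutely.

Take $\nu$ as in Lemma \ref{lem:young} and put $M_f(g):=\nu(f(\gamma_bg))W(g)$. This function is integrable on $\NG$ by Lemmas \ref{lem:growth} and \ref{lem:weight}. Lemma \ref{lem:young} says that
$$
\int_{N_0(F)}|\langle\rho(n)f_g,f'_h\rangle_V|\,dn\le M_f(g)M_{f'}(h),
$$
which settles \eqref{triple1}. The case $(f',h)=(f,g)$ of this bound, together with Lemma \ref{lem:fiber}, gives $\int|f_g(y)|^2dy\le M_f(g)^2$. The Cauchy-Schwarz inequality then gives $\int|f_g(y)f'_h(y)|\,dy\le M_f(g)M_{f'}(h)$, which settles \eqref{triple2}.
\end{proof}

\section{The Fourier transform}\label{sec:FT}

\begin{thm}\label{thm:local}
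Let $F$ be a local field of characteristic zero. Exactly one linear map $\F_Y:\Sch(Y(F))\to\Sch(Y(F))$ satisfies $\F_Y\circ I=I\circ\F_X$. It is an isomorphism, it preserves the norm of $L^2(Y^{\sm}(F),dy)$, and it is a homeomorphism if $F$ is Archimedean.
\end{thm}

\begin{proof}
For $g\in G(F)$, Theorem \ref{thm:BK} gives
$$
\langle\pi(g)\F_X(f),\F_X(f')\rangle=\langle\pi(g)f,f'\rangle
$$
when $f$ and $f'$ are pure tensors. By Lemma \ref{lem:growth} and the square integrability of $E$, the map $\Sch(X(F)\times V(F))\to L^2(X^\circ(F)\times V(F))$ is continuous, so the identity holds for all $f$ and $f'$. Theorem \ref{thm:inner} now yields
$$
\norm{I(\F_X(f))}_2=\norm{I(f)}_2.
$$
Both functions are continuous by Lemma \ref{lem:cont}, and $dy$ has full support. Therefore
\begin{equation}\label{kernel}
I(f)=0\quad\text{if and only if}\quad I(\F_X(f))=0.
\end{equation}
So the automorphism $\F_X$ maps $\ker I$ onto itself, and it induces an automorphism $\F_Y$ of the quotient $\Sch(Y(F))$ with the stated properties. Uniqueness holds because $I$ is surjective.
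\end{proof}

\begin{rem}
The space $\Sch(Y(F))$ contains $C_c^\infty(Y^{\sm}(F))$ by \cite[Lemma 5.3]{GH}. Thus $\F_Y$ extends to a unitary operator on $L^2(Y^{\sm}(F),dy)$. This remark is not used below.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $F$ be a number field, and write $\Sch_v:=\Sch(X(F_v)\times V(F_v))$ for each place $v$. By definition
$$
\Sch(X(\A_F)\times V(\A_F))=\Big(\widehat{\bigotimes}_{v\mid\infty}\Sch_v\Big)\otimes{\bigotimes_{v\nmid\infty}}'\Sch_v.
$$
The restricted product is taken with respect to the vectors $b_{X,v}\otimes\mathbf{1}_{V(\OO_v)}$. The basic function $b_{X,v}$ is supported on $|x|\le1$, equals $1$ on $|x|=1$, and is fixed by the local Fourier transform for almost all $v$ \cite[\S 5, Lemma 5.4]{GL21}.

We first check that \eqref{I:global} is the product of the local integrals. Let $y\in Y^{\sm}(\A_F)$. For almost all $v$, the function $\mathbf{1}_{V(\OO_v)}$ is fixed by $G(\OO_v)$, and $y_v$ is integral with two primitive components, say the second and third. By \eqref{norm} and \eqref{weil}, the local integrand for the basic vector then vanishes unless
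$$
|a_2|,|a_3|\le1\qquad\text{and}\qquad\max(|\tau|,|a|^2)\le|a_1a_2a_3|.
$$
The last inequality forces all $|a_i|\ge1$. Hence $|a_2|=|a_3|=1$, and then $|a_1|=1$ and $|\tau|\le1$. So the integrand is the characteristic function of $N_0(F_v)G(\OO_v)$. It follows that $I(\otimes_vf_v)(y)=\prod_vI(f_v)(y_v)$, with almost all factors equal to $1$.

Now fix a place $v$, and let $\F_{X,v}$ be the automorphism of the adelic Schwartz space that applies $\F_X$ at $v$ only. For $z\in Y^{\sm}(\A_F^v)$ define
\begin{align*}
C_z:\Sch(X(\A_F)\times V(\A_F))&\lto\Sch_v\\
\otimes_wf_w&\longmapsto\Big(\prod_{w\ne v}I(f_w)(z_w)\Big)f_v.
\end{align*}
This map extends to the completed tensor product by Lemma \ref{lem:cont}. The identities
$$
I(f)(y_v,z)=I(C_z(f))(y_v)\qquad\text{and}\qquad C_z(\F_{X,v}(f))=\F_X(C_z(f))
$$
hold for pure tensors, and hence for all $f$. Applying \eqref{kernel} to $C_z(f)$ for every $z$, we see that $I(f)=0$ if and only if $I(\F_{X,v}(f))=0$.

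For any given $f$, the function $\F_X(f)$ is obtained from $f$ by applying finitely many of the $\F_{X,v}$. Thus $I(f)=0$ if and only if $I(\F_X(f))=0$. The automorphism $\F_X$ therefore maps $\ker I$ onto itself, and it descends uniquely to an automorphism of $\Sch(Y(\A_F))$.
\end{proof}

\section*{List of symbols}

\begin{center}
\begin{tabular}{lll}
$D$ & the map $(\Q_1-\Q_3,\Q_2-\Q_3)$ & \S\ref{sec:orbits}\\
$E$ & majorant on $X^\circ(F)$ & \eqref{E}\\
$f_g$ & the function $\rho(g)(f(\gamma_bg))$ on $V(F)$ & \eqref{fg}\\
$\gamma_b$, $N_0$ & base point of the open orbit, its stabilizer & \S\ref{sec:orbits}\\
$I$ & the operator defining $\Sch(Y)$ & \eqref{I:global}, \eqref{I:local}\\
$W$ & weight on $G(F)$ & \eqref{W}
\end{tabular}
\end{center}

\end{document}
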